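# Cyclic base change mod $p$ by comparison with the split cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng proved that mod $p$ automorphic forms and local representations of a reductive group $H$ over a function field admit base change along cyclic extensions of degree $p$, and that Tate cohomology realizes local base change. We give a short proof of these theorems, valid for every $p$ different from the characteristic. The idea is to compare the Weil restriction of $H$ with $H^p$ instead of with $H$. The two stacks of shtukas have the same fixed points and carry the same sheaf there, and for $H^p$ the required identity is the Künneth formula.

## 1. Introduction

Let $p$ be a prime and $k=\overline{\mathbf F}_p$. Let $F$ be a global or local field of characteristic $\ell>0$, with $\ell\ne p$. Let $E/F$ be cyclic of degree $p$, with group $C=\langle\sigma\rangle$. Let $H$ be a connected reductive group over $F$, put $G=\operatorname{Res}_{E/F}H_E$, and let $\phi:{}^LH\to{}^LG$ be the diagonal map. Write $\mathrm{Tr}=1+\sigma+\dots+\sigma^{p-1}$. The Tate cohomology groups of a $k[C]$-module are
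$$T^0=\ker(1-\sigma)/\operatorname{im}\mathrm{Tr},\qquad T^1=\ker \mathrm{Tr}/\operatorname{im}(1-\sigma).$$
The remaining notation is recalled in §2.

**Theorem A.** *Let $F$ be global. If $\rho:W_F\to{}^LH(k)$ is automorphic, then so is $\phi\circ\rho$. More precisely, let $D$ be a nonempty level containing the places where $E/F$ ramifies or the integral model of $H$ is not reductive. If $\rho$ is automorphic of level $D$, then so is $\phi\circ\rho$.*

**Theorem B.** *Let $F$ be local. Let $\pi$ and $\Pi$ denote irreducible smooth $k$-representations of $H(F)$ and $G(F)$, with Genestier–Lafforgue parameters $\rho_\pi$ and $\rho_\Pi$.*

1. *There is a $k$-algebra homomorphism of Bernstein centers $b:\mathfrak Z(G)\to\mathfrak Z(H)$ such that $b\circ\Psi_G=\Psi_H\circ\phi^*$. In particular, $\chi_\Pi=\chi_\pi\circ b$ implies $\rho_\Pi\cong\phi\circ\rho_\pi$.*
2. *Suppose $\Pi\circ\sigma\cong\Pi$, and extend $\Pi$ to $G(F)\rtimes C$. If $\pi$ is a subquotient of $T^0(\Pi)$ or $T^1(\Pi)$, then $\rho_{\Pi^{(p)}}\cong\phi\circ\rho_\pi$, where $\Pi^{(p)}=\Pi\otimes_{k,\mathrm{Frob}}k$.*
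3. *For every $\pi$ there is a $\Pi$ with $\rho_\Pi\cong\phi\circ\rho_\pi$.*

### Previous results

Treumann and Venkatesh [TV] used Smith theory to transfer mod $p$ Hecke eigenvalues over number fields, and conjectured B(2). Cases of that conjecture for $\mathrm{GL}_n$ are due to Ronchetti [R] and Dhar–Nadimpalli [DN].

Theorems A and B contain the four main theorems of Feng [F1], proved there for $p$ odd and good for $\widehat G$. That proof constructs, partly with Lonergan, a base change functor between categories of parity sheaves. It uses Tate categories of sheaves and the identification of parity sheaves with tilting modules. It also needs Eichler–Shimura relations and Drinfeld's lemma for Tate cohomology.

Feng [F2] later proved the local statements for Fargues–Scholze parameters and general automorphisms of order $p$. The 2026 revision of [F2] removes the restrictions on $p$. Together with Li-Huerta's comparison [LH], it gives the local statements above for all $p\ne\ell$. Its proof develops Smith–Treumann localization for diamonds and constructs a Tannakian functor between Satake categories. It does not treat the global theorem.

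### What is new

Both earlier proofs convert the restriction of a Satake sheaf for $G$ into a Satake sheaf for $H$. We show that this step is unnecessary. The stack of $H$-shtukas is the fixed-point stack of $C$ on both sides of
$$\mathrm{Sht}_G\longleftarrow \mathrm{Sht}_H\longrightarrow \mathrm{Sht}_{H^p}.$$
For suitable generators of the excursion algebra, the sheaves on the two sides restrict to the same complex $\mathcal F^{\otimes p}$ in the middle. We never compute the cohomology of this complex. Two applications of Smith localization and the Künneth formula give an identity of operators on automorphic functions (Theorem 4.1), from which everything follows.

Thus no functor between Satake categories is constructed. We use no parity sheaves, tilting modules, Tate categories, or new form of Drinfeld's lemma. The map $b$ is also defined directly, without the double coset analysis of [F1]. To my knowledge, Theorem A is new for $p=2$ and for bad $p$. So is its control of the level, since [F1] allows arbitrary level at an auxiliary place.

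The Brauer map and its use on norms come from [TV]. Applying Smith theory to shtukas, passing from global to local, and deducing B(3) from finiteness of Hecke algebras are ideas of [F1]. Restricting an external $p$-th power to the diagonal is Steenrod's construction.

## 2. Background

This section states the results we use. They concern the construction of the two correspondences for a single reductive group $J$, and are also inputs to [F1]. We fix one square root of $\ell$ in $k$ for all Satake normalizations.

### 2.1. The excursion algebra

Write ${}^LJ=\widehat J\rtimes W_F$, with $\widehat J$ over $k$. The commutative $k$-algebra $\mathrm{Exc}_J$ has generators $S(f;\gamma)$. Here $\gamma=(\gamma_i)_{i\in I}$ is a finite tuple in $W_F$, and $f$ is a regular function on $\prod_i\widehat J\gamma_i$ invariant under simultaneous conjugation by $\widehat J$. The relations say that $f\mapsto S(f;\gamma)$ is a $k$-algebra homomorphism, and that
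$$S(f\circ w;\gamma)=S(f;w(\gamma))\tag{1}$$
for every tuple $w$ of group words. See [L, §§10–11] and [FS, §VIII.3].

A parameter $\rho$ defines a character $\chi_\rho:S(f;\gamma)\mapsto f(\rho(\gamma))$. This gives a bijection between conjugacy classes of semisimple parameters, with no continuity imposed, and $k$-valued characters of $\mathrm{Exc}_J$ ([L, §13], [BHKT, Theorem 4.5]). The map $\phi^*:\mathrm{Exc}_G\to \mathrm{Exc}_H$ sends $S(f;\gamma)$ to $S(f\circ\phi;\gamma)$, so $\chi_{\phi\circ\rho}=\chi_\rho\circ\phi^*$.

By (1), we may add an index $0$ with $\gamma_0=1$ and replace $f$ by $f((g_0^{-1}g_i)_i)$. So we may assume that $f$ is invariant under left and right translation by the diagonal $\widehat J$. Then
$$f(g)=\langle\xi,gx\rangle$$
for a representation $V$ of $({}^LJ)^I$ and vectors $x\in V$, $\xi\in V^*$ fixed by the diagonal $\widehat J$. Such representations are always algebraic, with $W_F$ acting through a finite quotient.

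### 2.2. Global excursion operators

Let $F=\mathbf F_q(X)$, let $D\subset X$ be a nonempty finite subscheme, and put $U=X\smallsetminus D$. Let $J$ be a smooth affine group scheme over $X$ with connected fibers, reductive over $U$. Let $\mathcal A_{J,D}$ be the space of finitely supported $k$-valued functions on the isomorphism classes of $\mathrm{Bun}_{J,D}(\mathbf F_q)$.

Let $\mathrm{Sht}_J\to U^I$ be the stack of shtukas with level $D$ and legs indexed by $I$. Its bounded closed substacks are separated Deligne–Mumford stacks, locally of finite type and of finite dimension ([Va], [AH, Theorem 3.15]). The locus of trivial modifications is $\mathrm{Bun}_{J,D}(\mathbf F_q)\times U^I$. Restricting a shtuka to the formal neighborhood of its legs gives a map to the local Hecke stack $\mathrm{Hk}_J$ over $U^I$.

Geometric Satake ([MV], [L, Théorèmes 1.17 and 12.16]) attaches to $V$, functorially, a shifted perverse sheaf $\mathrm{Sat}_J(V)$ on $\mathrm{Hk}_J$ with bounded support. It has two structures.

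* **Fusion.** Over a geometric point of the diagonal, it is the Satake sheaf of $V|_{\widehat J}$. There $x$ and $\xi$ give maps $\delta\to\mathrm{Sat}_J(V)\to\delta$, where $\delta$ is the constant sheaf on the locus of trivial modifications.
* **Partial Frobenius.** Generically on $U^I$, the stack $\mathrm{Hk}_J$ is a product of one-legged stacks. There are isomorphisms $\mathrm{Frob}_i^*\mathrm{Sat}_J(V)\cong \mathrm{Sat}_J(V)$, natural in $V$ and tautological when $V=\boxtimes_iV_i$.

The construction, with both structures, is compatible with isomorphisms of groups, with étale base change on the curve, and with products of groups:
$$\mathrm{Sat}_{J\times J'}(V\boxtimes V')\cong\mathrm{Sat}_J(V)\boxtimes\mathrm{Sat}_{J'}(V').\tag{2}$$
Here the product is taken over $U^I$, and (2) is the isomorphism inducing the Künneth isomorphism on the fiber functors.

Generically on $U^I$, the map $\mathrm{Frob}_i$ lifts to a universal homeomorphism of $\mathrm{Sht}_J$, which modifies the bundle at the $i$-th leg only. This lift is functorial in $J$.

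Let $\mathcal K$ be the direct image with compact support, on $U^I$, of the pullback of $\mathrm{Sat}_J(V)$ to $\mathrm{Sht}_J$. Let $s:\operatorname{Spec}\overline F\to U^I$ be the geometric generic point of the diagonal. Let $t$ be a geometric generic point of $U^I$ with a specialization to $s$. Xue's theorem ([X1, §7], and [X2] for general groups) says that
$$\mathrm{sp}:\mathcal K_s\to\mathcal K_t\quad\text{is a quasi-isomorphism.}$$

Lift $\gamma$ to an automorphism $\theta$ of $t$ that acts on the $i$-th copy of $\overline F$ as $\gamma_i$ times a power of Frobenius [L, Remarque 8.18]. With the partial Frobenius maps, $\theta$ acts on $\mathcal K_t$. By definition, $S(f;\gamma)$ acts on $\mathcal A_{J,D}$ as the composite
$$\mathcal A_{J,D}\xrightarrow{x}\mathcal K_s\xrightarrow{\mathrm{sp}}\mathcal K_t\xrightarrow{\theta}\mathcal K_t\xleftarrow{\mathrm{sp}}\mathcal K_s\xrightarrow{\xi}\mathcal A_{J,D};\tag{3}$$
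see [GL, §1]. The two ends lie in degree zero, so composing in the derived category and composing on $H^0$ give the same operator.

These operators make $\mathcal A_{J,D}$ an $\mathrm{Exc}_J$-module, compatibly with enlarging $D$ and with automorphisms of $J$. As in [F1], a semisimple $\rho$ is *automorphic of level $D$* if $\ker\chi_\rho$ lies in the support of this module. Equivalently, $\ker\chi_\rho$ contains the annihilator of some function. It is *automorphic* if this holds for some $D$.

We follow [F1] in two harmless conventions. First, the model of $J$ at $D$ need not be parahoric; it only specifies the level subgroup. Second, we do not divide by a central lattice $\Xi$. The statements above follow from their versions modulo $\Xi$: each fixed-degree part of $\mathrm{Sht}_J$ is open and closed in $\mathrm{Sht}_J/\Xi$, and a finitely supported function is determined by its pushforwards modulo all $\Xi$.

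### 2.3. The local correspondence

Let $F$ be local. The Bernstein center $\mathfrak Z(J)$ is the algebra of endomorphisms of $C_c^\infty(J(F),k)$ commuting with left and right translations. It acts naturally on every smooth representation, by $z(\alpha\cdot v)=(z\alpha)\cdot v$. An irreducible $\pi$ is admissible, and $\mathfrak Z(J)$ acts on it by a character $\chi_\pi$ [Vi].

Genestier and Lafforgue [GL, Théorème 1.1, Proposition 1.3 and §8] construct a homomorphism $\Psi_J:\mathrm{Exc}_J\to\mathfrak Z(J)$ with the following property.

> **(LG)** If $(F,J)$ is the completion of a global pair at a place, then every local $S\in\mathrm{Exc}_J$, viewed as a global excursion operator, acts on $\mathcal A_J=\varinjlim_D\mathcal A_{J,D}$ as $\Psi_J(S)$.

The semisimple parameter $\rho_\pi$ is defined by $\chi_{\rho_\pi}=\chi_\pi\circ\Psi_J$.

For B(3) only, we use the following theorem of Dat–Helm–Kurinczuk–Moss [DHKM].

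> **(Fin)** For a compact open subgroup $K\subset J(F)$, the Hecke algebra $C_c(K\backslash J(F)/K,k)$ is a finite module over its center.

## 3. Preliminary lemmas

### 3.1. The Brauer map

Let $C$ act on a locally profinite space $Y$. The module $C_c^\infty(Y\smallsetminus Y^\sigma)$ is a filtered union of free $k[C]$-modules, so its Tate cohomology vanishes. Hence restriction gives
$$T^0(C_c^\infty(Y))=C_c^\infty(Y^\sigma),$$
as observed in [TV]. An equivariant endomorphism $S$ of $C_c^\infty(Y)$ therefore induces an endomorphism $\mathrm{Br}(S)$ of $C_c^\infty(Y^\sigma)$. It is characterized by
$$\mathrm{Br}(S)(\alpha|_{Y^\sigma})=(S\alpha)|_{Y^\sigma}\qquad\text{for all $\sigma$-invariant }\alpha .$$

Suppose a commutative $k$-algebra with $C$-action acts equivariantly on $C_c^\infty(Y)$. Put $\mathrm{Nm}(a)=\prod_{j=0}^{p-1}\sigma^j a$. Then
$$a\mapsto\mathrm{Br}(\mathrm{Nm}\,a)\quad\text{is a Frobenius-semilinear ring homomorphism.}\tag{4}$$
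Indeed, $C$ permutes the mixed terms of $\mathrm{Nm}(a+a')$ freely, so their sum has the form $\mathrm{Tr}(a'')$. For invariant $\alpha$, the function $\mathrm{Tr}(a'')\alpha=\mathrm{Tr}(a''\alpha)$ vanishes on $Y^\sigma$.

For an operator $S$ on $k$-valued functions, define $S^{[p]}$ by $S^{[p]}(\alpha^p)=(S\alpha)^p$, with pointwise powers. The map $S\mapsto S^{[p]}$ is a Frobenius-semilinear ring automorphism. We write $S\mapsto S^{[1/p]}$ for its inverse.

### 3.2. The dual group of $G$

Let $\Sigma=\operatorname{Hom}_F(E,\overline F)$, and fix $\tau_0\in\Sigma$. Then $\widehat G=\widehat H^\Sigma$, with $(\gamma h)_\tau=\gamma(h_{\gamma^{-1}\tau})$ for $\gamma\in W_F$. The group $C$ permutes the factors cyclically. The subgroup $W_E$ acts trivially on $\Sigma$, so there are projections
$$\mathrm{pr}_\tau:{}^LG_E=\widehat G\rtimes W_E\longrightarrow{}^LH_E=\widehat H\rtimes W_E .$$
For $\gamma\in W_E^I$ and $f$ an invariant function on $\prod_i\widehat H\gamma_i$, put
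$$S_\tau(f;\gamma)=S(f\circ\mathrm{pr}_\tau;\gamma)\in\mathrm{Exc}_G.$$
These $p$ elements are permuted cyclically by $C$, and $\phi^*S_\tau(f;\gamma)=S(f;\gamma)$.

**Lemma 3.1 (Shapiro's lemma).** *Every generator of $\mathrm{Exc}_G$ has the form $S_{\tau_0}(f';\gamma')$.*

*Proof.* Choose $\nu\in W_F\smallsetminus W_E$, and put $\tau_a=\nu^a\tau_0$ for $0\le a<p$. View $g=(h,\gamma)\in{}^LG$ as the monomial matrix with entries $g_{ab}=(h_{\tau_a},\gamma)\in{}^LH$ at the positions where $\tau_a=\gamma\tau_b$. This respects multiplication.

Take a generator $S(f;\gamma)$. For each $(i,a)$, define $b$ by $\tau_a=\gamma_i\tau_b$, and consider the word $w_{ia}(g,u)=u^{-a}g_iu^b$. Then $\gamma'_{ia}:=w_{ia}(\gamma,\nu)$ lies in $W_E$.

For $g_i\in\widehat G\gamma_i$ and $u\in\widehat G\nu$, write $(u^a)_{a0}=e_a\nu^a$, and put $e=(e_a)_a\in\widehat G$. Matrix multiplication gives
$$(e^{-1}g_ie)_{ab}=\nu^a\,\mathrm{pr}_{\tau_0}(w_{ia}(g,u))\,\nu^{-b}.$$
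For $z_{ia}\in\widehat H\gamma'_{ia}$, let $f'(z)$ be the value of $f$ on the matrices with entries $\nu^az_{ia}\nu^{-b}$. Conjugating $z$ by $h\in\widehat H$ conjugates these matrices by $(\nu^ah\nu^{-a})_a\in\widehat G$, so $f'$ is invariant. Finally,
$$f(g)=f(e^{-1}ge)=f'(\mathrm{pr}_{\tau_0}w(g,u)),$$
and (1) gives the claim. ∎

The next lemma explains why the theorems need no semisimplification. A parameter is semisimple if, whenever its image normalizes a parabolic subgroup of the dual group, it normalizes a Levi factor of that parabolic.

**Lemma 3.2.** *If $\rho$ is semisimple, so is $\phi\circ\rho$.*

*Proof.* Suppose $\phi\rho(W_F)$ normalizes $\prod_\tau P_\tau$. A normal subgroup of a completely reducible subgroup is completely reducible [BMR, Theorem 3.10 and §6]. So $\rho(W_E)$ normalizes a Levi factor $L$ of $P_{\tau_0}$. The groups $L_{\gamma\tau_0}=\rho(\gamma)L\rho(\gamma)^{-1}$ are then well defined. Their product is a Levi factor of $\prod_\tau P_\tau$ normalized by $\phi\rho(W_F)$. ∎

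### 3.3. Smith localization

Tate hypercohomology extends $T^*$ to a cohomological functor on $D^b(k[C])$ that vanishes on bounded complexes of free modules. We need the classical localization theorem for stacks whose automorphism groups have order prime to $p$.

If $C$ acts on a stack $Y$, the fixed-point stack $Y^C$ classifies points $y$ with an isomorphism $y\cong\sigma y$ satisfying the cocycle condition. If $Y$ is separated and Deligne–Mumford, then $\iota:Y^C\to Y$ is finite. Indeed, its pullback along any $y:T\to Y$ is closed in the finite $T$-scheme $\mathrm{Isom}(y,\sigma y)$.

**Lemma 3.3.** *Let $Y$ be a separated Deligne–Mumford stack with $C$-action, locally of finite type and of finite dimension over an algebraically closed field of characteristic $\ell$. Assume that its automorphism groups have order prime to $p$.*

*(a) The map $\iota$ identifies isomorphism classes of points of $Y^C$ with $\sigma$-fixed isomorphism classes of points of $Y$.*

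*(b) For every equivariant bounded constructible complex $\mathcal G$ of $k$-sheaves, the restriction $R\Gamma_c(Y,\mathcal G)\to R\Gamma_c(Y^C,\iota^*\mathcal G)$ is an isomorphism on $T^*$.*

*Proof.* Let $y$ be a point and $A=\mathrm{Aut}(y)$. If $\sigma y\not\cong y$, the fiber of $\iota$ over $y$ is empty. Otherwise, the automorphism group $\Gamma$ of $y$ in $[Y/C]$ is an extension of $C$ by $A$. The fiber of $\iota$ is then the set $P$ of splittings, that is, of Sylow $p$-subgroups of $\Gamma$. By Sylow's theorems, $P$ is nonempty and $A$ acts transitively on it. This proves (a).

Moreover, each $C'\in P$ fixes exactly one element of $P$, namely itself. So $k^P/k$ is a free $k[C']$-module.

For (b), we may assume that $\mathcal G$ is a sheaf. At a fixed $y$, the map $\mathcal G\to\iota_*\iota^*\mathcal G$ has stalk $\mathcal G_y\to\mathcal G_y\otimes k^P$. This is injective, with cokernel free over $k[C']$. Let $\mathcal N$ be the kernel or the cokernel of the map of sheaves. It suffices to show that $T^*R\Gamma_c(Y,\mathcal N)=0$.

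Let $c:Y\to\overline Y$ be the map to the coarse space of $[Y/C]$. It is proper, and $c_*$ is exact because the groups $A$ have order prime to $p$. Every stalk of $c_*\mathcal N$ is free over $k[C]$. Under a non-fixed point it is induced from the trivial group. Under a fixed point it is the direct summand $\mathcal N_y^A$ of the free $k[C']$-module $\mathcal N_y$.

For any $k[C]$-module $M$, the projection formula now gives
$$M\otimes^L_{k[C]}R\Gamma_c(Y,\mathcal N)=R\Gamma_c(\overline Y,M\otimes_{k[C]}c_*\mathcal N),$$
which lies in degrees $[0,2\dim Y]$. So $R\Gamma_c(Y,\mathcal N)$ is represented by a bounded complex of flat $k[C]$-modules. These are free, since $k[C]$ is local Artinian. ∎

### 3.4. Fixed shtukas

Let $F$ be global, and let $X'\to X$ be the cover defined by $E$. Extend $H$ to a parahoric group scheme over $X$, and put $G=\operatorname{Res}_{X'/X}H_{X'}$. Take $D$ as in Theorem A. A $G$-torsor on $X\times T$ is an $H$-torsor on $X'\times T$. Likewise, an $H^\Sigma$-torsor is an $H$-torsor on the split cover $\Sigma\times X\times T$.

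**Lemma 3.4.** *For $J=G$ and $J=H^\Sigma$, the automorphism groups of $\mathrm{Sht}_J$ have order prime to $p$, and $(\mathrm{Sht}_J)^C=\mathrm{Sht}_H$.*

*Proof.* An automorphism of a geometric point preserves the level structure. On the formal disc at a point of $D$, it therefore lies in the first congruence subgroup. That group is filtered by vector groups in characteristic $\ell$, so it has no element of order $p$. An automorphism that is trivial on the disc is trivial. This proves the first claim.

A point of $(\mathrm{Sht}_J)^C$ is an equivariant $H$-torsor on the cover, with equivariant level structure and modification. We must descend these data to $X\times T$. Where the cover is étale, this is Galois descent.

Near a branch point, the cover is étale locally $R'=R[y]/(y^p-\varpi)$, with $\sigma y=\zeta y$. The coordinate ring of the torsor is a flat $R'$-algebra $M=\bigoplus_{a\in\mathbf Z/p}M_a$, graded by the eigenvalues $\zeta^a$ of $\sigma$. The branch point lies in $D$, so the equivariant level structure shows that $\sigma$ acts trivially on $M/yM$. Thus $y:M_{a-1}\to M_a$ is surjective for $0<a<p$. It is injective by flatness.

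Hence $M=R'\otimes_RM_0$, and $\operatorname{Spec}M_0$ is an $H$-torsor because $R\to R'$ is faithfully flat. The modification and the level structure descend by taking invariants. ∎

Apply Lemma 3.3(a) to the locus of trivial modifications. It shows that the $\sigma$-fixed isomorphism classes in $\mathrm{Bun}_{G,D}(\mathbf F_q)$ are exactly the isomorphism classes in $\mathrm{Bun}_{H,D}(\mathbf F_q)$. Therefore
$$T^0(\mathcal A_{G,D})=\mathcal A_{H,D}\tag{5}$$
by restriction of functions.

## 4. The norm identity and global base change

Keep the notation of §3.4.

**Theorem 4.1.** *For every $S\in\mathrm{Exc}_G$, the following operators on $\mathcal A_{H,D}$ are equal:*
$$\mathrm{Br}(\mathrm{Nm}\,S)=(\phi^*S)^{[p]}.$$

*Proof.* Both sides are semilinear ring homomorphisms in $S$, by (4). By Lemma 3.1 and §2.1, we may assume that $S=S_{\tau_0}(f;\gamma)$, where $\gamma\in W_E^I$ and $f(g)=\langle\xi,gx\rangle$ for a representation $V$ of $({}^LH_E)^I$. Then
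$$\phi^*S=S(f;\gamma),\qquad \mathrm{Nm}\,S=S\Big(\prod_\tau f\circ\mathrm{pr}_\tau;\gamma\Big).$$
The last function is the matrix coefficient of $x^{\otimes p}$ and $\xi^{\otimes p}$ in the representation $V^{\boxtimes\Sigma}=\bigotimes_\tau\mathrm{pr}_\tau^*V$ of $({}^LG_E)^I$.

**Step 1: move the legs to $X'$.** Let $U'\subset X'$ be the preimage of $U$, and put
$$B=\{(y_i)\in U'^I:\ y_i\ne\sigma^ay_j\text{ for all }i,j\text{ and all }0<a<p\}.$$
The embedding $\tau_0$ lifts $s$ to $B$. Since $B\to U^I$ is étale, $t$ and its specialization lift too. Since $\gamma\in W_E^I$, the automorphism $\theta$ lies over a product of powers of the partial Frobenius maps of $U'^I$. From now on, all stacks are pulled back to $B$, and their products are taken over $B$.

For a $T$-point of $B$, the $p$ translates of the union of the legs in $U'\times T$ are disjoint. Let $\mathbb D$ be the formal neighborhood of the images of the legs in $U\times T$. Its preimage in $X'\times T$ is then $\Sigma\times\mathbb D$.

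In particular, for $J=G$ or $H$, the stack $\mathrm{Hk}_J$ is now also the Hecke stack of $J_{U'}$, restricted to $B$. So it carries Satake sheaves for all representations of $({}^LJ_E)^I$. For these, $\mathrm{sp}$ is still invertible and (3) still computes the excursion operator. Indeed, such a representation is a direct summand of the restriction of its induction to $({}^LJ)^I$, and we may extend the vector and the covector by zero.

**Step 2: one sheaf on three stacks.** Pullback of $H$-torsors turns the commutative $C$-equivariant square on the left into the one on the right:
$$
\begin{array}{ccc}
X\times T&\longleftarrow&X'\times T\\
\uparrow&&\uparrow\\
\Sigma\times X\times T&\longleftarrow&\Sigma\times\mathbb D
\end{array}
\qquad\qquad
\begin{array}{ccc}
\mathrm{Sht}_H&\longrightarrow&\mathrm{Sht}_G\\
\downarrow&&\downarrow\\
(\mathrm{Sht}_H)^\Sigma&\longrightarrow&(\mathrm{Hk}_H)^\Sigma .
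\end{array}
$$
Here $\mathrm{Hk}_G=(\mathrm{Hk}_H)^\Sigma$ is the identification induced by $G_{U'}\cong H_{U'}^\Sigma$. That isomorphism is defined over $\mathbf F_q$, and partial Frobenius is functorial in the group. So the square of stacks is compatible with the partial Frobenius maps at the generic point.

Put $\mathcal F=\mathrm{Sat}_H(V)$. By (2),
$$\mathrm{Sat}_G(V^{\boxtimes\Sigma})=\mathcal F^{\boxtimes\Sigma}.$$
The maps given by $x^{\otimes p}$ and $\xi^{\otimes p}$, and the partial Frobenius isomorphisms, are the external $p$-th powers of those for $\mathcal F$. Let $C$ act on $\mathcal F^{\boxtimes\Sigma}$ by permuting the factors. All these maps are then equivariant, and $\delta^{\boxtimes\Sigma}=\delta$ has its natural equivariant structure.

Pull $\mathcal F^{\boxtimes\Sigma}$ back to $\mathrm{Sht}_G$, $\mathrm{Sht}_H$ and $(\mathrm{Sht}_H)^\Sigma$, and take direct images with compact support. This gives bounded complexes $\mathcal K,\mathcal L,\mathcal M$ of $k[C]$-sheaves on $B$. By Lemma 3.4, both maps out of $\mathrm{Sht}_H$ are maps from a fixed-point stack, hence finite. So there are restriction maps $\mathcal K\to\mathcal L\leftarrow\mathcal M$, and a diagram in $D^b(k[C])$:
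$$
\begin{array}{ccccccccccc}
\mathcal A_{G,D}&\to&\mathcal K_s&\xrightarrow{\rm sp}&\mathcal K_t&\xrightarrow{\theta}&\mathcal K_t&\xleftarrow{\rm sp}&\mathcal K_s&\to&\mathcal A_{G,D}\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\mathcal A_{H,D}&\to&\mathcal L_s&\xrightarrow{\rm sp}&\mathcal L_t&\xrightarrow{\theta}&\mathcal L_t&\xleftarrow{\rm sp}&\mathcal L_s&\to&\mathcal A_{H,D}\\
\uparrow&&\uparrow&&\uparrow&&\uparrow&&\uparrow&&\uparrow\\
\mathcal A_{H,D}^{\otimes p}&\to&\mathcal M_s&\xrightarrow{\rm sp}&\mathcal M_t&\xrightarrow{\theta}&\mathcal M_t&\xleftarrow{\rm sp}&\mathcal M_s&\to&\mathcal A_{H,D}^{\otimes p}.
\end{array}
$$
The squares at the two ends commute because their horizontal arrows come from the same maps of sheaves on $(\mathrm{Hk}_H)^\Sigma$. The squares containing $\mathrm{sp}$ commute by naturality of specialization. The squares containing $\theta$ commute because the square of stacks is compatible with partial Frobenius, and the isomorphisms of sheaves are all pulled back from $(\mathrm{Hk}_H)^\Sigma$.

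**Step 3: identify the outer rows.** The top row is (3) for $\mathrm{Nm}\,S$. By the Künneth formula, the bottom row, with its $C$-action forgotten, is the $p$-th tensor power of (3) for $\phi^*S$.

So $\mathrm{sp}$ is invertible in both rows, and each row has a composite in $D^b(k[C])$. An endomorphism of a module placed in degree zero is determined by its underlying linear map. The two composites are therefore $\mathrm{Nm}\,S$ and $(\phi^*S)^{\otimes p}$.

**Step 4: apply $T^0$.** Use proper base change, and apply Lemmas 3.3 and 3.4 to the supports of the sheaves over $s$ and $t$. They show that $T^0$ turns every vertical arrow into an isomorphism. At the two ends these arrows are restriction of functions. Hence
$$\mathrm{Br}(\mathrm{Nm}\,S)=\mathrm{Br}\big((\phi^*S)^{\otimes p}\big).$$
For $\alpha\in\mathcal A_{H,D}$, the function $\alpha^{\otimes p}$ is invariant and restricts to $\alpha^p$ on the diagonal. So the right side sends $\alpha^p$ to $((\phi^*S)\alpha)^p$. This is the definition of $(\phi^*S)^{[p]}$. ∎

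**Proof of Theorem A.** Enlarging the level preserves automorphy, so it suffices to prove the second assertion. Choose $\alpha\in\mathcal A_{H,D}$ with $\operatorname{Ann}(\alpha)\subset\ker\chi_\rho$. Let $\beta\in\mathcal A_{G,D}$ be the extension of $\alpha^p$ by zero. It is $\sigma$-invariant.

Suppose $S\beta=0$. Then $(\mathrm{Nm}\,S)\beta=0$, so Theorem 4.1 gives $((\phi^*S)\alpha)^p=0$. Hence $\chi_\rho(\phi^*S)=0$. Thus $\operatorname{Ann}(\beta)\subset\ker\chi_{\phi\circ\rho}$, and $\phi\circ\rho$ is semisimple by Lemma 3.2. ∎

## 5. Local base change

Now let $F$ be local, and apply §3.1 to $Y=G(F)$, so that $Y^\sigma=H(F)$. For $z\in\mathfrak Z(G)^\sigma$, the operator $\mathrm{Br}(z)$ commutes with left and right translations by $H(F)$. So it lies in $\mathfrak Z(H)$. Define
$$b:\mathfrak Z(G)\to\mathfrak Z(H),\qquad b(z)=\mathrm{Br}(\mathrm{Nm}\,z)^{[1/p]}.$$
By (4), this is a $k$-algebra homomorphism. Both $\mathrm{Br}$ and $\mathrm{Nm}$ commute with $z\mapsto z^{[p]}$, so
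$$b(z^{[p]})=\mathrm{Br}(\mathrm{Nm}\,z).\tag{6}$$

**Lemma 5.1** (compare [TV, §6.2]). *Let $M$ be a smooth representation of $G(F)\rtimes C$, and let $z\in\mathfrak Z(G)^\sigma$. The endomorphism of $T^i(M)$ induced by $z$ is the action of $\mathrm{Br}(z)\in\mathfrak Z(H)$.*

*Proof.* Let $v$ represent a class in $T^i(M)$. For $\sigma$-invariant $\alpha\in C_c^\infty(G(F))$, the vector $\alpha\cdot v$ also represents a class. This class vanishes when $\alpha=\mathrm{Tr}\,\beta$:

* For $i=0$, we have $(\mathrm{Tr}\,\beta)\cdot v=\mathrm{Tr}(\beta\cdot v)$.
* For $i=1$, we have $(\mathrm{Tr}\,\beta)\cdot v=\sum_j\sigma^j(\beta\cdot\sigma^{-j}v)\equiv\beta\cdot\mathrm{Tr}\,v=0$ modulo $(1-\sigma)M$.

So $\alpha|_{H(F)}\mapsto[\alpha\cdot v]$ is a well-defined map $m:C_c^\infty(H(F))\to T^i(M)$. It is $H(F)$-equivariant, and therefore commutes with $\mathfrak Z(H)$.

Take for $\alpha$ the idempotent of a $\sigma$-stable open pro-$\ell$ subgroup fixing $v$. Then
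$$[zv]=[(z\alpha)\cdot v]=m\big(\mathrm{Br}(z)(\alpha|_{H(F)})\big)=\mathrm{Br}(z)[v].\qquad∎$$

**Proof of B(1).** We first globalize. By [GaL, Lemma 3.2], $F$ is the completion of a global field $\dot F$ at a place $v$, in such a way that $H$ comes from a reductive group over $\dot F$. Enlarging $\dot F$ inside $F$, we may assume that it contains the constant field $\mathbf F_q$ of $F$.

The extension $E/F$ is tame. So either $E=F\mathbf F_{q^p}$, or $p\mid q-1$ and $E=F(\varpi^{1/p})$ for a uniformizer $\varpi$. We may take $\varpi\in\dot F$, since principal units are $p$-th powers. In either case, the same formula defines a cyclic extension $\dot E/\dot F$ of degree $p$ with $\dot E\otimes_{\dot F}F=E$.

Passing to the limit over $D$ in (5) gives $T^0(\mathcal A_G)=\mathcal A_H$, as representations of $H(F)$. Let $S$ lie in the local algebra $\mathrm{Exc}_G$. By (LG), $\mathrm{Nm}\,S$ acts on $\mathcal A_G$ as $\mathrm{Nm}\,\Psi_G(S)$. We compute the induced operator on $\mathcal A_H$ in two ways.

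* By Lemma 5.1, it is the action of $\mathrm{Br}(\mathrm{Nm}\,\Psi_G(S))=b(\Psi_G(S))^{[p]}$.
* By Theorem 4.1 and (LG) for $H$, it is the action of $\Psi_H(\phi^*S)^{[p]}$.

It remains to see that $\mathfrak Z(H)$ acts faithfully on $\mathcal A_H$. This is the usual Poincaré series argument, as in [GL, Lemme 1.4]. Let $z\ne0$, and choose $\alpha$ in the right regular representation $C_c^\infty(H(F))$ with $z\alpha\neq0$. Since $H(\dot F)$ is discrete in $H(\mathbf A)$, the set $\operatorname{supp}(z\alpha)\times K^v$ injects into $H(\dot F)\backslash H(\mathbf A)$ for a small enough compact open subgroup $K^v$ away from $v$. The map
$$P(\beta)(g)=\sum_{h\in H(\dot F)}(\beta\otimes1_{K^v})(hg)$$
from $C_c^\infty(H(F))$ to $\mathcal A_H$ is equivariant. Hence $zP(\alpha)=P(z\alpha)\ne0$.

This proves $b\circ\Psi_G=\Psi_H\circ\phi^*$. If $\chi_\Pi=\chi_\pi\circ b$, it follows that $\rho_\Pi$ and $\phi\circ\rho_\pi$ define the same character of $\mathrm{Exc}_G$. Both are semisimple, the second by Lemma 3.2, so they are conjugate. ∎

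**Proof of B(2).** Let $z\in\mathfrak Z(G)$. Since $\Pi$ is $\sigma$-fixed, $\mathrm{Nm}\,z$ acts on it by the scalar $\chi_\Pi(z)^p$. By Lemma 5.1 and (6), $b(z^{[p]})$ acts by the same scalar on $T^i(\Pi)$, and hence on $\pi$. This is also the scalar by which $z^{[p]}$ acts on $\Pi^{(p)}$. Therefore $\chi_{\Pi^{(p)}}=\chi_\pi\circ b$, and B(1) applies. ∎

**Proof of B(3).** Choose a $\sigma$-stable compact open pro-$\ell$ subgroup $K\subset G(F)$ with $\pi^{K^\sigma}\ne0$. A $\sigma$-stable coset of $K$ is an inverse limit of finite $C$-sets of $\ell$-power order, so it contains a fixed point. Thus $(K\backslash G(F))^\sigma=K^\sigma\backslash H(F)$.

Consider the Hecke algebras
$$R_G=\operatorname{End}_{G(F)}C_c(K\backslash G(F)),\qquad R_H=\operatorname{End}_{H(F)}C_c(K^\sigma\backslash H(F)),$$
and let $Z$ be the center of $R_G$. By (4), the formula $z\mapsto\mathrm{Br}(\mathrm{Nm}\,z)^{[1/p]}$ defines a $k$-algebra homomorphism $Z\to R_H$. It is compatible with $b$ under the maps $\mathfrak Z(G)\to Z$ and $\mathfrak Z(H)\to R_H$, because these maps are just restriction of operators to subspaces.

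The commutative algebra $Z$ thus acts on the nonzero finite-dimensional space $\pi^{K^\sigma}$. Let $\chi:Z\to k$ be the character of a common eigenvector. Its pullback to $\mathfrak Z(G)$ is $\chi_\pi\circ b$.

By (Fin), $R_G$ is a finite faithful $Z$-module. So $R_G/(\ker\chi)R_G\neq0$ by Nakayama's lemma. Any simple module over this quotient has the form $\Pi^K$ for an irreducible smooth representation $\Pi$ of $G(F)$. Then $\chi_\Pi=\chi_\pi\circ b$, and B(1) gives $\rho_\Pi\cong\phi\circ\rho_\pi$. ∎
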